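\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varepsilon}
\newcommand{\PW}{PW_\pi}
\newcommand{\Il}{I_\lambda}
\newcommand{\LtwoR}{L_2(\R)}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gaussian recovery of bandlimited functions]
{On the recovery of bandlimited functions from their Gaussian
interpolants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(x_j:j\in\Z)$ be a real sequence whose exponentials form a Riesz basis
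for $L_2[-\pi,\pi]$, and let $f\in\LtwoR$ have its spectrum in $[-\pi,\pi]$.
A theorem of Schlumprecht and Sivakumar states that the function
\[
\Il(f)(x)=\sum_{j\in\Z}a_je^{-\lam(x-x_j)^2},\qquad (a_j)\in\ell_2,
\]
which agrees with $f$ at every $x_j$, tends to $f$ in $\LtwoR$ and uniformly
as $\lam\to0^+$. A short, self-contained proof of this theorem is given.
The interpolant is identified with an orthogonal projection in a weighted
$L_2$ space, and both kinds of convergence are read off from a single
estimate for the distance to the range of that projection. The argument is
also shown to apply to separated Fourier frames on a ball, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the recovery of a bandlimited function as a limit of its
interpolants. The subject goes back to Schoenberg, who sampled at the integers
and interpolated by splines of increasing degree. Lyubarskii and Madych
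\cite{LM} replaced the integers by the frequencies of an arbitrary Riesz basis
of exponentials. Translates of an increasingly flat Gaussian can take the
place of splines: this was shown for the integers by Baxter and Sivakumar
\cite{BS}, and in the setting of \cite{LM} by Schlumprecht and Sivakumar
\cite{SS}. Their theorem has since been carried over to other kernels, spaces
and dimensions \cite{BSS,Le,Ha,HL}. Our purpose is to give it a simpler proof.
We fix some terminology first, and compare the proofs afterwards.

The {\it Fourier transform\/} is normalized by
$\widehat g(u)=\int_\R g(x)e^{-ixu}\,dx$, so that Plancherel's identity reads
$\|\widehat g\|_{\LtwoR}^2=2\pi\|g\|_{\LtwoR}^2$.
If $G\in L_1(\R)\cap\LtwoR$, then
\begin{equation}\label{E:inv}
g(x)=\frac1{2\pi}\int_\R G(u)e^{ixu}\,du,\qquad x\in\R,
\end{equation}
is continuous and square integrable, and $\widehat g=G$.
Put $T:=[-\pi,\pi]$. The space of {\it bandlimited functions\/} is
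\[
\PW:=\{f\in\LtwoR:\widehat f=0\text{ almost everywhere outside }T\};
\]
each $f\in\PW$ is identified with the continuous function obtained from
\eqref{E:inv} with $G=\widehat f$.

Write $e_x(u):=e^{-ixu}$. A strictly increasing real sequence $(x_j:j\in\Z)$
is a {\it Riesz-basis sequence\/} if every function in $L_2(T)$ has the form
$\sum_jc_je_{x_j}$ with $c=(c_j)\in\ell_2$, and there is a constant $B\ge1$
such that
\begin{equation}\label{E:riesz}
B^{-1}\|c\|_{\ell_2}\le\Big\|\sum_{j}c_je_{x_j}\Big\|_{L_2(T)}
\le B\|c\|_{\ell_2},\qquad c\in\ell_2.
\end{equation}
The following is \cite[Theorem 1.1]{SS}, together with the existence of the
interpolant and an explicit error bound.

\begin{theorem}\label{T:main}
Let $(x_j:j\in\Z)$ be a Riesz-basis sequence, and let $f\in\PW$.

\noindent{\rm(i)} For each $\lam>0$ there is exactly one $a\in\ell_2$ for which
\[
\Il(f)(x):=\sum_{j\in\Z}a_je^{-\lam(x-x_j)^2},\qquad x\in\R,
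\]
satisfies $\Il(f)(x_k)=f(x_k)$ for all $k\in\Z$. The function $\Il(f)$ is
continuous and square integrable.

\noindent{\rm(ii)} As $\lam\to0^+$, $\Il(f)$ tends to $f$ in $\LtwoR$ and
uniformly on $\R$. In fact, for $0<\lam\le1$, the error in either norm is at
most $8B^4\vp_\lam(f)$, where
\[
\vp_\lam(f):=\Big(\frac1{2\pi}\int_T
e^{-(\pi^2-u^2)/(2\lam)}\,|\widehat f(u)|^2\,du\Big)^{1/2}.
\]
\end{theorem}

The proof in \cite{SS}, which is modelled on \cite{LM}, has four stages once
the interpolant has been constructed. The interpolation conditions are turned
into an operator equation on $L_2(T)$, by means of a series of prolongation
operators and their adjoints. The operators $\Il$ are shown to be uniformly
bounded. The equation is inverted, with bounds independent of $\lam$. Finally
the error is estimated on $T$ and off $T$, first in $L_2$ and then in $L_1$.
The same plan is followed in \cite{BSS}, and in Ledford's treatment of general
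kernels \cite{Le}, which is the shortest earlier proof known to us.

We dispense with these stages. On the Fourier side the interpolant is an
orthogonal projection onto a subspace $V$, so the error, tested against any
function, is at most a product of two distances to $V$. Each distance is
bounded by choosing the element of $V$ which matches the given function on $T$.
Apart from \eqref{E:inv}, Plancherel's identity and the transform of the
Gaussian, only elementary Hilbert-space theory and integration are needed.

The individual devices are not new. That kernel interpolation is an orthogonal
projection, and the pointwise bound which results, are classical
\cite{GW,We}. The product of two distances is the Aubin--Nitsche duality
argument, whose use for kernels is due to Schaback \cite{S1,S2}; see also
\cite{SK}. Continuing a function beyond $T$ by its nonharmonic Fourier series,
and estimating the series one period at a time, comes from \cite{LM} and
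\cite{SS}, and our Lemma \ref{L:series} is essentially the computation in
\cite[Lemma 2]{Le}. The quantity $\vp_\lam(f)$ also governs the error in
\cite{SS} and \cite{Le}. What we contribute is the observation that projection
and duality, with Lemma \ref{L:dist}, replace the rest of the argument.

Part (i) of the theorem is proved in Section \ref{S:basic}, and part (ii) in
Section \ref{S:conv}. Section \ref{S:multi}, on which the earlier sections do
not depend, records a multidimensional consequence of the method.

\section{Notation and basic facts}\label{S:basic}

In this section we set up the weighted space and construct the interpolant.
Fix $\lam>0$, and let
\[
w(u):=e^{(\pi^2-u^2)/(4\lam)},\qquad u\in\R.
\]
This multiple of the transform of $e^{-\lam x^2}$ is chosen so that
$w\ge1$ on $T$ and $w\le1$ off $T$. Let $\cH:=L_2(\R,w\,du)$, with inner
product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and put
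\[
\|\phi\|_\out^2:=\int_{\R\setminus T}|\phi|^2w.
\]
As $w$ is bounded and integrable, $\cH$ contains $\LtwoR$ and every $e_x$,
and $w\phi\in L_1(\R)\cap\LtwoR$ whenever $\phi\in\cH$. So, by \eqref{E:inv},
\begin{equation}\label{E:transform}
x\mapsto\tfrac1{2\pi}\langle\phi,e_x\rangle\
\text{ is a continuous function in $\LtwoR$, with transform $w\phi$.}
\end{equation}
For $\phi=e_y$ the Gaussian integral gives
\begin{equation}\label{E:gauss}
\tfrac1{2\pi}\langle e_y,e_x\rangle=\gamma\,e^{-\lam(x-y)^2},\qquad
\gamma:=\sqrt{\lam/\pi}\;e^{\pi^2/(4\lam)}.
\end{equation}
The size of $w$ off $T$ is measured by the finite number
\[
\sigma:=\sum_{l\in\Z\setminus\{0\}}\ \max_{T+2\pi l}w
=2\sum_{l=1}^\infty e^{-\pi^2l(l-1)/\lam}.
\]
If $\lam\le1$, the $l$-th term of the last series is at most $2^{1-l}$, whence
$\sigma\le4$.

We begin with the behaviour of the exponentials in $\cH$.

\begin{lemma}\label{L:series}
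For every $c\in\ell_2$ the series $\Psi_c:=\sum_jc_je_{x_j}$ converges in
$\cH$, and
\begin{equation}\label{E:tail}
\|\Psi_c\|_\out\le\sqrt\sigma\,B\|c\|_{\ell_2}.
\end{equation}
The map $c\mapsto\Psi_c$ is an isomorphism of $\ell_2$ onto a closed subspace
$V$ of $\cH$.
\end{lemma}

\begin{proof}
Suppose that $c$ is finitely supported. Translating $\Psi_c$ multiplies each
$c_j$ by a number of modulus one, so \eqref{E:riesz} gives
$\int_{T+2\pi l}|\Psi_c|^2\le B^2\|c\|_{\ell_2}^2$ for all $l$. Multiplying by
$\max_{T+2\pi l}w$ and summing over $l\ne0$, we obtain \eqref{E:tail}. Since
$1\le w\le w(0)$ on $T$, it follows that
\begin{equation}\label{E:twosided}
B^{-2}\|c\|_{\ell_2}^2\le\|\Psi_c\|^2\le(w(0)+\sigma)B^2\|c\|_{\ell_2}^2 .
\end{equation}
All the assertions now follow by passing to limits in $\ell_2$.
\end{proof}

Let $P$ be the orthogonal projection of $\cH$ onto $V$. The next result
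explains our choice of $\cH$.

\begin{proposition}\label{P:proj}
Let $f\in\PW$, and put $F:=\widehat f/w$. Then Theorem \ref{T:main}{\rm(i)}
holds, and
\begin{equation}\label{E:error}
f(x)-\Il(f)(x)=\tfrac1{2\pi}\langle F-PF,e_x\rangle,\qquad x\in\R.
\end{equation}
\end{proposition}

\begin{proof}
We have $F\in\LtwoR\subset\cH$, because $|F|\le|\widehat f|$. By \eqref{E:inv}
and \eqref{E:gauss}, for every $a\in\ell_2$ and $x\in\R$,
\[
f(x)=\tfrac1{2\pi}\langle F,e_x\rangle\qquad\text{and}\qquad
\sum_ja_je^{-\lam(x-x_j)^2}=\tfrac1{2\pi}\langle\Psi_{a/\gamma},e_x\rangle .
\]
These two functions agree at every $x_k$ exactly when $F-\Psi_{a/\gamma}$ is
orthogonal to $V$, that is, when $\Psi_{a/\gamma}=PF$. By Lemma
\ref{L:series}, this equation has one and only one solution $a\in\ell_2$.
Subtraction gives \eqref{E:error}, and \eqref{E:transform} shows that $\Il(f)$
is continuous and square integrable.
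\end{proof}

\section{Convergence of the interpolants}\label{S:conv}

Throughout this section $0<\lam\le1$, so that $\sigma\le4$. The weight $w$
becomes very large inside $T$ as $\lam$ decreases. The point of the following
lemma is that distances to $V$ do not feel this growth.

\begin{lemma}\label{L:dist}
For every $\phi\in\cH$,
\[
\dist(\phi,V)\le2B^2\|\phi\|_{L_2(T)}+\|\phi\|_\out .
\]
\end{lemma}

\begin{proof}
Expand the restriction of $\phi$ to $T$ in the Riesz basis. Its coefficients
satisfy $\|c\|_{\ell_2}\le B\|\phi\|_{L_2(T)}$, and $\Psi_c=\phi$ on $T$,
because convergence in $\cH$ implies convergence in $L_2(T)$. Hence, by
\eqref{E:tail},
\[
\|\phi-\Psi_c\|=\|\phi-\Psi_c\|_\out\le\|\phi\|_\out+2B\|c\|_{\ell_2}
\le\|\phi\|_\out+2B^2\|\phi\|_{L_2(T)}.\qedhere
\]
\end{proof}

It remains to apply the lemma to three functions.

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(ii)}]
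Let $R:=F-PF$ and $\vp:=\vp_\lam(f)$. The function $F$ vanishes off $T$, and
$\|F\|_{L_2(T)}=\sqrt{2\pi}\,\vp$, so the lemma gives
$\|R\|=\dist(F,V)\le2B^2\sqrt{2\pi}\,\vp$. As $R$ is orthogonal to $V$,
\begin{equation}\label{E:dual}
|\langle R,\phi\rangle|=|\langle R,\phi-P\phi\rangle|
\le2B^2\sqrt{2\pi}\,\vp\,\dist(\phi,V),\qquad\phi\in\cH.
\end{equation}

First take $\phi=e_x$. Here $\|e_x\|_{L_2(T)}^2=2\pi$ and
$\|e_x\|_\out^2\le2\pi\sigma\le8\pi$, so that
$\dist(e_x,V)\le4B^2\sqrt{2\pi}$. Thus \eqref{E:error} and \eqref{E:dual} yield
\[
|f(x)-\Il(f)(x)|\le8B^4\vp,\qquad x\in\R.
\]

Next take $\phi=E:=wR$, which belongs to $\LtwoR$ and is the transform of
$f-\Il(f)$, by \eqref{E:error} and \eqref{E:transform}. Since $w\le1$ off $T$,
the lemma gives $\dist(E,V)\le3B^2\|E\|_{\LtwoR}$. As
$\langle R,E\rangle=\|E\|_{\LtwoR}^2$, we find from \eqref{E:dual} that
\[
\|f-\Il(f)\|_{\LtwoR}=(2\pi)^{-1/2}\|E\|_{\LtwoR}\le6B^4\vp.
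\]

Finally, $\vp_\lam(f)\to0$ as $\lam\to0^+$, by the Dominated Convergence
Theorem.
\end{proof}

\begin{remark}
Since $\vp_\lam(f)\le\|f\|_{\LtwoR}$, the operators $\Il$, $0<\lam\le1$, have
norm at most $1+6B^4$ from $\PW$ to $\LtwoR$. So their uniform boundedness,
to which Section 3 of \cite{SS} is devoted, is here a consequence of the proof
rather than a step in it.
\end{remark}

\section{An extension to several variables}\label{S:multi}

The proof of Lemma \ref{L:dist} did not use the uniqueness of expansions on
$T$, and we now take advantage of this. Let $T$ be the closed Euclidean ball of
radius $\pi$ about the origin of $\R^d$, and let $e_x(u):=e^{-ix\cdot u}$.
Define $PW_T$, $\Il$ and $\vp_\lam$ as before, with Euclidean lengths in the
exponents and with $(2\pi)^d$ in place of $2\pi$.

A sequence $(x_j:j\in\N)\subset\R^d$ is {\it separated\/} if
$\inf_{j\ne k}|x_j-x_k|>0$. It is a {\it Fourier frame\/} for $T$ if, for some
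$B\ge1$,
\[
B^{-2}\|h\|_{L_2(T)}^2\le\sum_j\Big|\int_Th\,\overline{e_{x_j}}\Big|^2
\le B^2\|h\|_{L_2(T)}^2,\qquad h\in L_2(T).
\]
The lattice $\Z^d$ has both properties. We recall two results from the
literature.

\smallskip
\noindent(a) For a Fourier frame, the upper estimate in \eqref{E:riesz} holds,
and every $h\in L_2(T)$ has an expansion $h=\sum_jc_je_{x_j}$ with
$\|c\|_{\ell_2}\le B\|h\|_{L_2(T)}$ \cite[Chapter 4]{Yo}.

\noindent(b) If $(x_j)$ is separated and $\lam>0$, there is a $\theta>0$ such
that $\sum_{j,k}c_j\overline{c_k}\,e^{-\lam|x_j-x_k|^2}\ge\theta\|c\|_{\ell_2}^2$
for every finitely supported $c$ (\cite{NW}; see also \cite[Chapter 12]{We}).

\begin{theorem}\label{T:frames}
Let $(x_j)$ be a separated Fourier frame for $T$, and let $f\in PW_T$. Then
both assertions of Theorem \ref{T:main} hold on $\R^d$, with the constant $8$
replaced by a number which depends only on $d$.
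\end{theorem}

\begin{proof}
Take $w(u):=e^{(\pi^2-|u|^2)/(4\lam)}$. Then \eqref{E:transform} and
\eqref{E:gauss} hold, with $\gamma=(\lam/\pi)^{d/2}e^{\pi^2/(4\lam)}$. The balls
$T_l:=T+d^{-1/2}l$, $l\in\Z^d$, cover $\R^d$. Put
\[
\sigma:=\sum_{l\in\Z^d\setminus\{0\}}\ \sup_{T_l\setminus T}w<\infty .
\]
Off $T$ the weight increases with $\lam$, so for $\lam\le1$ the number $\sigma$
is bounded in terms of $d$ alone.

Summing over the balls $T_l$ and using (a), we obtain \eqref{E:tail} and the
upper bound in \eqref{E:twosided} as before. A positive lower bound, now
depending on $\lam$, comes from \eqref{E:gauss} and (b). Hence Lemma
\ref{L:series} and Proposition \ref{P:proj} remain true. Choosing the expansion
supplied by (a) in the proof of Lemma \ref{L:dist} gives
\[
\dist(\phi,V)\le\sqrt\sigma\,B^2\|\phi\|_{L_2(T)}+\|\phi\|_\out,
\qquad\phi\in\cH.
\]
As $\|e_x\|_\out^2\le\sigma\operatorname{vol}(T)$, the three applications of
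this inequality, to $F$, $e_x$ and $E$, go through with constants depending
only on $d$.
\end{proof}

We close by relating Theorem \ref{T:frames} to earlier work. The theorem of
\cite{BSS} assumes a Riesz basis of exponentials, either on a ball, or on a
convex body close to a ball; in the latter case the spectrum of $f$ is confined
to a smaller ball inside the body. According to recent preprints of Wan
\cite{Wa} and Ortega-Cerd\`a \cite{OC}, the first alternative never occurs when
$d\ge2$. In either case the data sites form a separated Fourier frame for each
ball inside the body, so the convergence statement of \cite{BSS} follows from
Theorem \ref{T:frames} by a dilation. Multivariate recovery by splines is
treated by Pesenson \cite{Pe} and by Madych \cite{Ma}. We have not been able to
consult the latter paper, and claim no priority for the use of frames in this
circle of problems. The result of \cite{SS} for product grids and a cubic
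spectrum is of a different kind; it is derived there from the univariate
theorem by tensor products.

\end{document}
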